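\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tb}{\tilde b}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title[A short construction of multi-bubbles]{A short construction of multi-bubble solutions for the energy-critical wave equation in dimension $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
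Jendrej and Martel showed that the focusing energy-critical wave equation in dimension $5$ has global solutions which concentrate $K\geq2$ bubbles at prescribed points, at scales $c_kt^{-2}$. We give a short proof of their theorem. It uses the uncorrected sum of bubbles as an ansatz, and bounds the remainder by the conservation of energy and the Pohozaev identity with a cut-off. The proof improves the error from $t^{-1/3}$ to $t^{-1}$, and it applies to every positive solution of the algebraic system for the constants $c_k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This article concerns the equation
\begin{equation}\label{nlw}
\partial_t^2u=\Delta u+f(u),\qquad (t,x)\in\R\times\R^5,\qquad f(u):=|u|^{\frac43}u .
\end{equation}
Its Cauchy problem is locally well-posed for $\vec u=(u,\partial_tu)$ in $\cE:=\dot H^1(\R^5)\times L^2(\R^5)$ (see Appendix~\ref{app}), and the flow preserves the energy
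\[
E(\vec u):=\int\Big(\frac12(\partial_tu)^2+\frac12|\nabla u|^2-F(u)\Big),\qquad F(u):=\frac3{10}|u|^{\frac{10}3}.
\]
The ground state $W$, which solves $\Delta W+f(W)=0$, generates a family of stationary solutions, called bubbles:
\[
W(x):=\Big(1+\frac{|x|^2}{15}\Big)^{-\frac32},\qquad
W_{\lambda,y}(x):=\lambda^{-\frac32}W\Big(\frac{x-y}\lambda\Big).
\]

Below the energy of $W$, the dynamics was described by Kenig and Merle \cite{KM}. At higher energies, bounded solutions are expected to split into solitons and radiation. This is known for radial solutions (see \cite{DKM,JL23} and their references) and, without symmetry, along a sequence of times \cite{DJKM}. Such theorems leave open which configurations occur. In dimension $5$, a single concentrating bubble was constructed in \cite{J17} and sums of traveling solitons in \cite{MM}. Jendrej and Martel \cite{JM} then obtained solutions which concentrate in infinite time at any $K\ge2$ given points. We give a simpler proof of this last result, in a somewhat stronger form.

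Let $\Lambda:=\frac32+x\cdot\nabla$ and $m:=\|\Lambda W\|_{L^2}^2$. Given distinct points $z_1,\dots,z_K$, define for $\lambda\in[0,\infty)^K$
\[
U(\lambda):=\gamma\sum_{j<k}\frac{(\lambda_j\lambda_k)^{\frac32}}{|z_j-z_k|^3},\qquad
\gamma:=\frac{15^{\frac32}}m\int f(W).
\]

\begin{theorem}\label{thm}
Let $K\geq2$ and let $z_1,\dots,z_K\in\R^5$ be distinct. The system
\begin{equation}\label{c}
\nabla U(c)=6c
\end{equation}
has a solution $c\in(0,\infty)^K$. For every such $c$, there is a solution $\vec u:[0,\infty)\to\cE$ of \eqref{nlw} such that, for all $t>0$,
\[
\Big\|u(t)-\sum_{k=1}^KW_{c_kt^{-2},z_k}\Big\|_{\dot H^1}+\|\partial_tu(t)\|_{L^2}\lesssim(1+t)^{-1}.
\]
\end{theorem}

Theorem 1 of \cite{JM} gives the bound $t^{-1/3}$ for one choice of $c$, and its proof needs $c/|c|$ to be a local maximum of $U$ on the unit sphere. Jendrej, Zhang and Zhao \cite{JZZ} recently showed that, for any pure multi-bubble with positive signs, comparable scales $\lambda_k(t)$ and distinct limiting centers, $t^2\lambda(t)$ approaches the set of positive solutions of \eqref{c}. By Theorem~\ref{thm}, each point of this set is the limit for some solution. For a construction in dimension $4$, see Gu, Jendrej and Zhao \cite{GJZ}.

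As in \cite{JM}, we solve the equation backwards from a large time and pass to the limit, a scheme due to Merle \cite{Me} and Martel \cite{Ma}, and we treat the exponential instabilities by the topological argument of C\^ote, Martel and Merle \cite{CMM}. The reduced system, the variational proof that \eqref{c} is solvable and the general set-up of the modulation also come from \cite{JM}. The simplifications are the following.
\begin{itemize}
\item In \cite{JM} the ansatz is corrected by two profiles obtained by inverting the linearized operator, and a mixed energy-virial functional of the remainder is differentiated in time. Here the ansatz is the plain sum of bubbles, and the remainder is read off from the conserved energy.
\item The virial term of \cite{JM} needs a weight with conditions on its Hessian and bi-Laplacian, together with a localized coercivity estimate. We use $\Lambda$ times a cut-off function. Since the static energy is scale invariant, its contribution is an exact divergence, and what remains is a kinetic term with a good sign.
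\item Two Lyapunov functionals and an extra shooting parameter for the scales are replaced by Duhamel's formula for a linear differential equation.
\item No profile decomposition is used, either for coercivity or for the final limit.
\end{itemize}

The idea of combining energy conservation with corrected modulation parameters is not new. Virial corrections go back to Rapha\"el and Szeftel \cite{RS}, and corrected parameters obeying a one-sided differential inequality were developed by Jendrej \cite{Jnls} and Jendrej and Lawrie \cite{JL18,JL23}. The work closest in method is \cite{JZZ}, where they are used to show that a \emph{given} multi-bubble of \eqref{nlw} has a remainder $o(t^{-3})$. Our corrected scale is a variant of theirs. Our corrected velocity is different, theirs being built on a truncation of the generator $\frac52+x\cdot\nabla$, as in \cite{JM}. Energy conservation was used to construct kink clusters in \cite{JLkink}.

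Beyond textbook analysis, the proof relies only on the local Cauchy theory and on the classical spectral property \eqref{spec} of $W$.

\subsection{Notation}
We write $\la\cdot,\cdot\ra$ for the $L^2$ pairing, $B(z,r)$ for closed balls of $\R^5$ and $\cB$ for the closed unit ball of $\R^K$. The indices $j,k$ range over $\{1,\dots,K\}$. Constants may depend on the points $z_k$ and on $c$, but not on the quantities $t$, $T$, $T_0$, $\alpha$ of Section~\ref{s:constr}. The embedding $\dot H^1\subset L^{10/3}$ and H\"older's inequality are used without mention.

For $\lambda\in(0,\infty)^K$ and $y\in(\R^5)^K$, set
\[
W_k:=W_{\lambda_k,y_k},\qquad V_k:=\sum_{j\ne k}W_j,\qquad
\Lambda_k:=\tfrac32+(x-y_k)\cdot\nabla,\qquad \phi_k:=\lambda_k^{-1}\Lambda_kW_k .
\]
Thus $\phi_k=-\partial_{\lambda_k}W_k$ and $\|\phi_k\|_{L^2}^2=m$.

\subsection{Finite dimensional dynamics}
To leading order, the scales will obey
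\begin{equation}\label{newton}
\lambda'=-b,\qquad b'=-\nabla U(\lambda).
\end{equation}
As $U$ is homogeneous of degree $3$, the pair $(ct^{-2},2ct^{-3})$ solves \eqref{newton} exactly when \eqref{c} holds. In that case Euler's relation gives $U(c)=2|c|^2$, so $U(\lambda)-\frac12|b|^2$ vanishes on this trajectory.

\begin{lemma}\label{l:ode}
{\rm(i)} The system \eqref{c} has a solution in $(0,\infty)^K$.

{\rm(ii)} Let $c$ be any such solution and $H:=\nabla^2U(c)$. If $0<t_1\le T$ and $\xi,\eta\in C^1([t_1,T];\R^K)$ satisfy
\[
|\xi'+\eta|\lesssim t^{-5},\qquad|\eta'+t^{-2}H\xi|\lesssim t^{-6},\qquad|\xi(T)|+T|\eta(T)|\lesssim T^{-4},
\]
then $|\xi|+t|\eta|\lesssim t^{-4}$ on $[t_1,T]$, uniformly in $t_1$ and $T$.
\end{lemma}

\begin{proof}
(i) Let the unit vector $\theta$ maximize $U(\theta)/|\theta|^3$ over $[0,\infty)^K\setminus\{0\}$. If some $\theta_k$ were zero, replacing it by a small $s>0$ would increase $U$ by a positive multiple of $s^{3/2}$ and $|\theta|^3$ by only $O(s^2)$. Hence all $\theta_k$ are positive and $\nabla U(\theta)=3U(\theta)\theta$. Take $c=2\theta/U(\theta)$.

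(ii) The symmetric matrix $H$ has positive entries, and $Hc=2\nabla U(c)=12c$. Since $c$ is a positive vector, the Perron--Frobenius theorem shows that every eigenvalue $\kappa$ of $H$ satisfies $\kappa\le12$. The vector $X:=(\xi,t\eta)$ solves
\[
tX'=MX+O(t^{-4}),\qquad M:=\begin{pmatrix}0&-\Id\\-H&\Id\end{pmatrix}.
\]
The eigenvalues $\frac12\pm(\frac14+\kappa)^{1/2}$ of $M$ have real part at least $-3$, so $|(t/s)^M|\lesssim(s/t)^{7/2}$ for $t\le s$. By Duhamel's formula,
\[
|X(t)|\lesssim(T/t)^{\frac72}T^{-4}+\int_t^T(s/t)^{\frac72}s^{-5}\,\mathrm ds\lesssim t^{-4}.\qedhere
\]
\end{proof}

The plan is as follows. By conservation of energy, the square of the remainder is controlled by the defect $e=U(\lambda)-\frac12|b|^2$. After a small correction of $(\lambda,b)$, the remainder acts on \eqref{newton} mainly through a nonpositive term in the equation for each $b_k'$. Since $b_k>0$, the defect is almost nondecreasing. If it is small at a large time, it is therefore small at all earlier times.

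\section{Coercivity results}

\subsection{Single potential}
We recall the classical properties of $L:=-\Delta-f'(W)$; see \cite[Appendix D]{Rey} and \cite[Section 5]{DM}. Its kernel in $\dot H^1$ is spanned by $\Lambda W,\partial_1W,\dots,\partial_5W$. It has a single negative eigenvalue $-\nu^2$, where $\nu>0$, with a radial Schwartz eigenfunction $Y$, $\|Y\|_{L^2}=1$. Finally, for $g\in\dot H^1$,
\begin{equation}\label{spec}
\la Y,g\ra=0\quad\Longrightarrow\quad\la Lg,g\ra\geq0,\ \text{ with equality only if }g\in\ker L.
\end{equation}
Fix $Z^0,\dots,Z^5\in C_c^\infty(\R^5)$ forming a dual family to $\Lambda W,\partial_1W,\dots,\partial_5W$ for $\la\cdot,\cdot\ra$, and set
\[
Y_k:=\lambda_k^{-\frac52}Y\Big(\frac{\cdot-y_k}{\lambda_k}\Big),\qquad
Z^i_k:=\lambda_k^{-\frac52}Z^i\Big(\frac{\cdot-y_k}{\lambda_k}\Big).
\]
For each $k$, the functions $Y_k,\phi_k,\partial_1W_k,\dots,\partial_5W_k$ are mutually orthogonal in $L^2$.

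\subsection{Multiple potentials}

\begin{lemma}\label{l:coer}
There is $\mu\in(0,1)$ with the following property. If $|\lambda|+|y-z|\le\mu$ and $g\in\dot H^1$ satisfies
\begin{equation}\label{orth}
\la Z_k^i,g\ra=0\qquad\text{for all }i,k,
\end{equation}
then
\[
Q(g):=\int\Big(|\nabla g|^2-\sum_kf'(W_k)g^2\Big)\geq\mu\|\nabla g\|_{L^2}^2-\frac1\mu\sum_k\lambda_k^{-2}\la Y_k,g\ra^2 .
\]
\end{lemma}

\begin{proof}
Suppose that $(\lambda^n,y^n,g_n)$ is a counterexample for $\mu=1/n$, with $\|\nabla g_n\|_{L^2}=1$. Along a subsequence, $g_{n,k}:=(\lambda_k^n)^{3/2}g_n(y_k^n+\lambda_k^n\,\cdot)$ converges weakly in $\dot H^1$ to some $\psi_k$. Since $f'(W)\in L^{5/2}$, Rellich's theorem gives
\[
1-\frac1n+n\sum_k\la Y,g_{n,k}\ra^2\le\sum_k\int f'(W)g_{n,k}^2\longrightarrow\sum_k\int f'(W)\psi_k^2 .
\]
So the limit is at least $1$, and each $\psi_k$ is orthogonal to $Y$, as well as to the $Z^i$. For fixed $R$ and large $n$ the balls $B(y^n_k,R\lambda^n_k)$ are disjoint, whence $\sum_k\|\nabla\psi_k\|_{L^2}^2\le1$. Thus $\sum_k\la L\psi_k,\psi_k\ra\le0$. By \eqref{spec} and the choice of the $Z^i$, all the $\psi_k$ vanish, a contradiction.
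\end{proof}

\section{Construction of multi-bubble solutions}\label{s:constr}

Fix a solution $c\in(0,\infty)^K$ of \eqref{c}, and put
\[
d:=\tfrac12\min_{j\neq k}|z_j-z_k|,\qquad\epsilon:=\frac\mu{5K}.
\]
Choose $\rho\in(0,d)$ and smooth functions $\chi_k:\R^5\to[0,1]$, radial about $z_k$, equal to $1$ on $B(z_k,\rho)$ and supported in $B(z_k,d)$, such that $|x-z_k||\nabla\chi_k|\le\epsilon/2$. One can take $\chi_k=\chi((|x-z_k|/d)^\beta)$, with $\chi$ a standard cut-off and $\beta>0$ small. Whenever $|y_k-z_k|\le\rho$, we then have
\begin{equation}\label{chi}
|x-y_k|\,|\nabla\chi_k|\le\epsilon .
\end{equation}
Throughout, $T_0$ is a sufficiently large constant and $t\ge T_0$.

\subsection{Modulation and bootstrap}
The parameters will always satisfy
\begin{equation}\label{B1}
|\lambda-ct^{-2}|\le t^{-3},\qquad|y-z|\le t^{-2}.
\end{equation}
Then $W_k$ is comparable to $t^{-3}(t^{-2}+|x-y_k|)^{-3}$. Let $\omega:=(1+|x|)^{-3}\in L^2\cap L^\infty$. Let $\Omega_k$ be the set of points at least as close to $z_k$ as to any other $z_j$; it is convex and contains $B(z_k,d)$. We have
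\begin{equation}\label{tail}
W_k\lesssim t^{-3}\omega\ \text{ outside }B(z_k,\rho),\qquad V_k\lesssim t^{-3}\omega\lesssim W_k\ \text{ on }\Omega_k .
\end{equation}
Integrating the bound $W_k\lesssim t^{-3}|x-y_k|^{-3}$, we also get, for $j\ne k$,
\begin{equation}\label{int}
\int W_jW_k\lesssim t^{-6},\qquad\int\omega W_k+\|\chi_kW_k\|_{L^{10/7}}\lesssim t^{-3},\qquad\int_{\Omega_k}W_k^{\frac43}V_k^2\lesssim t^{-10}.
\end{equation}
Moreover,
\begin{equation}\label{prof}
|\phi_k|+|\nabla W_k|+|Y_k|+|Z_k^i|\lesssim t^2W_k .
\end{equation}
In particular, two of the functions in \eqref{prof} attached to different bubbles have scalar product $O(t^{-2})$. We refer to this as \emph{almost orthogonality}.

If $u=\sum_jW_j+g$, then for each $k$
\begin{equation}\label{eqk}
\Delta u+f(u)=\Delta g+f(W_k+g)-f(W_k)+R_k,
\end{equation}
where $R_k:=f(u)-f(W_k+g)-\sum_{j\ne k}f(W_j)$. The next lemma contains all that we need about interactions.

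\begin{lemma}\label{l:inter}
Assume \eqref{B1} and $\|\nabla g\|_{L^2}\le t^{-3}$. Then
\begin{gather}
\la f(W_k),V_k\ra=\tfrac23m\lambda_k\partial_kU(\lambda)+O(t^{-8}),\label{I1}\\
\la f'(W_k)\Lambda_kW_k,V_k\ra=-m\lambda_k\partial_kU(\lambda)+O(t^{-8}),\label{I2}\\
\int_{\Omega_k}(W_k+|g|)^{\frac43}(V_k+|g|)V_k\lesssim t^{-8},\label{I3}\\
\int W_k\,|R_k-f'(W_k)V_k|\lesssim t^{-8},\qquad\|R_k\|_{L^2(B(z_k,d))}\lesssim t^{-4}.\label{I4}
\end{gather}
\end{lemma}

\begin{proof}
Let $\psi$ be $f(W)$ or $f'(W)\Lambda W$, so that $|\psi|\lesssim(1+|x|)^{-7}$, and let $\psi_k:=\lambda_k^{-7/2}\psi((\cdot-y_k)/\lambda_k)$. On $\Omega_k$ we have $|V_k-V_k(y_k)|\lesssim t^{-3}|x-y_k|$, and outside $\Omega_k$ we have $|\psi_k|\lesssim t^{-7}\omega^{7/3}$. Hence, by \eqref{int},
\[
\Big|\la\psi_k,V_k\ra-\lambda_k^{\frac32}V_k(y_k)\int\psi\Big|\lesssim t^{-3}\lambda_k^{\frac52}+t^{-10}\lesssim t^{-8}.
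\]
Now $V_k(y_k)=15^{3/2}\sum_{j\neq k}\lambda_j^{3/2}|z_j-z_k|^{-3}+O(t^{-5})$, and integration by parts gives $\int f'(W)\Lambda W=-\frac32\int f(W)$. This proves \eqref{I1} and \eqref{I2}.

Estimate \eqref{I3} follows from the last bound in \eqref{int}, the bounds $\int W_k^{4/3}g^2\lesssim t^{-6}$ and $\int_{\Omega_k}(V_k+|g|)^{10/3}\lesssim t^{-10}$, and the Cauchy--Schwarz inequality.

On $\Omega_k$ we have $u=W_k+g+V_k$ with $V_k\lesssim W_k$, so Taylor's formula gives
\[
|R_k|\lesssim(W_k+|g|)^{\frac43}V_k,\qquad|R_k-f'(W_k)V_k|\lesssim(W_k+|g|)^{\frac13}(V_k+|g|)V_k .
\]
The first inequality yields the $L^2$ bound in \eqref{I4}, because $\|W_k^{4/3}\|_{L^2}\lesssim t^{-1}$ and $\||g|^{4/3}\|_{L^2(B(z_k,d))}\lesssim t^{-4}$. On $\Omega_j$ with $j\ne k$, we have $u=W_j+V_j+g$ and $W_k\le V_j\lesssim W_j$, so
\[
|R_k|+f'(W_k)V_k\lesssim(W_j+|g|)^{\frac43}(V_j+|g|).
\]
Thus on every $\Omega_j$, including $j=k$, the function $W_k|R_k-f'(W_k)V_k|$ is bounded by a constant times the integrand of \eqref{I3} with index $j$.
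\end{proof}

Given $\vec u$ and $(\lambda,y)$, we define $g$, $h$ and $b\in\R^K$ by
\begin{equation}\label{dec}
u=\sum_kW_k+g,\qquad\partial_tu=\sum_kb_k\phi_k+h,\qquad\la\phi_k,h\ra=0\ \text{ for all }k,
\end{equation}
and we set
\[
N:=\big(\|\nabla g\|_{L^2}^2+\|h\|_{L^2}^2+t^{-8}\big)^{\frac12},\qquad
a_k^\pm:=\nu\lambda_k^{-1}\la Y_k,g\ra\pm\la Y_k,\partial_tu\ra .
\]
The inequality $t^{-4}\le N$ will often be used to shorten error terms.

\begin{lemma}\label{l:data}
Let $T>T_0$, $\lambda(T):=cT^{-2}$ and $y(T):=z$. For $\alpha\in\cB$ there is $\sigma\in\R^K$, affine in $\alpha$, with $|\sigma|\lesssim T^{-4}$, such that the data
\[
u(T):=\sum_kW_k,\qquad\partial_tu(T):=\sum_k\big(2c_kT^{-3}\phi_k+\sigma_kY_k\big)
\]
satisfy $g(T)=0$, $a^\pm(T)=\mp T^{-4}\alpha$, $|b(T)-2cT^{-3}|\lesssim T^{-6}$ and $N(T)\lesssim T^{-4}$.
\end{lemma}

\begin{proof}
We need $\la Y_k,\partial_tu(T)\ra=-T^{-4}\alpha_k$. By almost orthogonality, this is a linear system of the form $(\Id+O(T^{-2}))\sigma=-T^{-4}\alpha+O(T^{-5})$. For its solution, $\sum_k\sigma_kY_k$ has $L^2$ norm $O(T^{-4})$ and scalar product $O(T^{-6})$ with each $\phi_j$. The bounds on $b(T)$ and $N(T)$ follow.
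\end{proof}

Let $\vec u$ be the solution of \eqref{nlw} with these data. It is continuous with values in $H^2\times H^1$, which justifies the computations below. We define $(\lambda(t),y(t))$ by requiring $\ddt\la Z^i_k,g\ra=0$, that is,
\begin{equation}\label{modsys}
\sum_j\la Z_k^i,\lambda_j'\phi_j+y_j'\cdot\nabla W_j\ra+\la\lambda_k'\partial_{\lambda_k}Z_k^i+y_k'\cdot\partial_{y_k}Z_k^i,g\ra=-\la Z_k^i,\partial_tu\ra,
\end{equation}
where $g=u(t)-\sum_jW_j$. The $L^{10/7}$ norms of $\partial_{\lambda_k}Z^i_k$ and $\partial_{y_k}Z^i_k$ are constants. So under \eqref{B1}, the matrix acting on $(\lambda',y')$ is $\Id+O(t^{-2}+\|\nabla g\|_{L^2})$. Where this matrix is invertible, \eqref{modsys} is an ordinary differential equation, smooth in $(\lambda,y)$ and continuous in $(t,\alpha)$. Its solution depends continuously on $\alpha$, and \eqref{orth} holds because $g(T)=0$.

The bootstrap assumptions are \eqref{B1} together with
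\begin{gather}
|b-2ct^{-3}|\le t^{-4},\qquad N\le t^{-3},\label{B2}\\
|a^-|\le t^{-4}.\label{B3}
\end{gather}
They hold at $t=T$. Let $T_\star=T_\star(\alpha)$ be the infimum of the $t_1\in[T_0,T]$ such that $\vec u$, $\lambda$, $y$ exist and satisfy \eqref{B1}, \eqref{B2}, \eqref{B3} on $[t_1,T]$. Under these assumptions,
\begin{equation}\label{near}
\dist(\vec u(t),\cK_{T_1})\lesssim T_0^{-3}\qquad\text{for }t\le T_1,
\end{equation}
where $\cK_{T_1}\subset\cE$ is the compact set of all $(\sum_kW_k,0)$ with $(\lambda,y)$ satisfying \eqref{B1} for some $t\in[T_0,T_1]$. By Lemma~\ref{l:cauchy}, $\vec u$ exists on a neighborhood of $[T_\star,T]$. So does $(\lambda,y)$, since the matrix in \eqref{modsys} stays close to $\Id$.

\begin{lemma}\label{l:mod}
On $[T_\star,T]$ we have
\begin{equation}\label{mod}
|\lambda'+b|+|y'|\lesssim N,\qquad|a^+|\le t^{-4},
\end{equation}
and, for each choice of sign,
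\begin{equation}\label{trans}
|a^\pm(t)|\ge t^{-4}\quad\Longrightarrow\quad\pm\ddt\big(t^8|a^\pm|^2\big)>0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dec}, the matrix in \eqref{modsys} maps $(\lambda'+b,y')$ to the vector with entries $-\la Z^i_k,h\ra+b_k\la\partial_{\lambda_k}Z^i_k,g\ra=O(N)$. This gives the first bound. In particular $|\lambda_k'|+|y_k'|\lesssim t^{-1}\lambda_k$, so that
\begin{equation}\label{dt}
\begin{gathered}
|\partial_tW_k|+|\partial_t(\Lambda_kW_k)|+t^{-2}|\partial_t\phi_k|\lesssim t^{-1}W_k,\\
\|\partial_tY_k\|_{L^2}+\|\partial_t(\lambda_k^{-1}Y_k)\|_{L^{10/7}}\lesssim t^{-1}.
\end{gathered}
\end{equation}
Since $\la Y_k,\partial_tW_k\ra=0$ and, by almost orthogonality, $\la Y_k,\partial_tV_k\ra=O(t^{-5})$, we find
\[
\ddt\big(\lambda_k^{-1}\la Y_k,g\ra\big)=\lambda_k^{-1}\la Y_k,\partial_tu\ra+O(t^{-3}).
\]
Next, pair \eqref{eqk} with $Y_k$. We have $\|f(W_k+g)-f(W_k)-f'(W_k)g\|_{L^{10/7}}\lesssim t^{-6}$, and $\int W_k|R_k|\lesssim t^{-6}$ by \eqref{I1} and \eqref{I4}. Using \eqref{prof}, $\|\partial_tu\|_{L^2}\lesssim t^{-3}$ and $LY=-\nu^2Y$, we obtain
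\[
\ddt\la Y_k,\partial_tu\ra=\nu^2\lambda_k^{-2}\la Y_k,g\ra+O(t^{-4}).
\]
Hence $(a_k^\pm)'=\pm\nu\lambda_k^{-1}a_k^\pm+O(t^{-3})$, which implies \eqref{trans} because $\lambda_k^{-1}\gtrsim t^2$. Finally, $t^8|a^+|^2$ is at most $1$ at time $T$ and increases wherever it is at least $1$. It is therefore at most $1$ on $[T_\star,T]$.
\end{proof}

The theorem will follow from the next statement, proved in Sections~\ref{s:ref}--\ref{s:close}. All the estimates in those sections are on $[T_\star,T]$.

\begin{proposition}\label{prop}
For every $T>T_0$ there is $\alpha\in\cB$ such that $T_\star(\alpha)=T_0$ and, on $[T_0,T]$,
\begin{equation}\label{final}
N\lesssim t^{-4},\qquad|\lambda-ct^{-2}|+t|b-2ct^{-3}|\lesssim t^{-4},\qquad|y-z|\lesssim t^{-3}.
\end{equation}
\end{proposition}

\subsection{Refined parameters}\label{s:ref}
Set
\[
\tl_k:=\lambda_k-\frac1m\la\chi_k\phi_k,g\ra,\qquad
p_k:=\la\partial_tu,\Lambda_kW_k+\chi_k\Lambda_kg\ra,\qquad
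\tb_k:=\frac{p_k}{m\tl_k}.
\]
The quantity $p_k$ is a localization of $\la\partial_tu,\Lambda u\ra$, whose derivative is formally $-\|\partial_tu\|_{L^2}^2$. This is the source of the lower bound on $D_k$ in the following lemma, which is the main step of the proof.

\begin{lemma}\label{l:ref}
We have
\begin{equation}\label{ref1}
|\tl-\lambda|+|\tb-b|+|\tl'+\tb|\lesssim t^{-1}N,
\end{equation}
and there are functions $D_k(t)$ such that
\begin{equation}\label{ref2}
\tb_k'+\partial_kU(\tl)=-\frac{D_k}{m\tl_k}+O(t^{-2}N),\qquad-3\epsilon N^2\le D_k\le2N^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $w:=\sum_jb_j\phi_j$, so that $\partial_tu=w+h$. By \eqref{int} and \eqref{prof},
\begin{equation}\label{w}
\la\phi_k,w\ra=mb_k+O(t^{-5}),\qquad\int\omega\,(|w|+|h|)\lesssim N .
\end{equation}
Hardy's inequality, whose constant in $\R^5$ is $\frac23$, gives
\begin{equation}\label{hardy}
\big\||x-y_k|^{-1}\Lambda_kg\big\|_{L^2}\le2\|\nabla g\|_{L^2},\qquad\text{hence}\qquad\|\chi_k\Lambda_kg\|_{L^2}\lesssim N .
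\end{equation}

\emph{Step 1: proof of \eqref{ref1}.} By \eqref{tail}--\eqref{prof} and \eqref{dt},
\[
\|\chi_k\phi_k\|_{L^{10/7}}+\|\chi_k\partial_t\phi_k\|_{L^{10/7}}+\|(1-\chi_k)\phi_k\|_{L^2}\lesssim t^{-1}.
\]
This gives the bound on $\tl-\lambda$. By \eqref{w} and \eqref{hardy}, $p_k=m\lambda_kb_k+O(t^{-3}N)$, which gives the bound on $\tb-b$. By \eqref{mod}, the function
\[
\partial_tg=h+\sum_j\big((\lambda_j'+b_j)\phi_j+y_j'\cdot\nabla W_j\big)
\]
is $O(N)$ in $L^2$, and $\la\phi_k,\partial_tg\ra=m(\lambda_k'+b_k)+O(t^{-2}N)$. Therefore
\[
\tl_k'=\lambda_k'-m^{-1}\la\phi_k,\partial_tg\ra+O(t^{-1}N)=-b_k+O(t^{-1}N),
\]
and \eqref{ref1} is proved.

We now write $p_k'=\mathrm I+\mathrm{II}$, where
\[
\mathrm I:=\la\Delta u+f(u),\Lambda_kW_k+\chi_k\Lambda_kg\ra,\qquad
\mathrm{II}:=\la\partial_tu,\partial_t(\Lambda_kW_k+\chi_k\Lambda_kg)\ra .
\]

\emph{Step 2: the static term.} We insert \eqref{eqk} in $\mathrm I$. By \eqref{I2}, \eqref{I4} and \eqref{hardy}, the contribution of $R_k$ is $-m\lambda_k\partial_kU(\lambda)+O(t^{-4}N)$. For the other terms, consider
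\[
G:=F(W_k+g)-F(W_k)-f(W_k)g .
\]
As a function of the pair $(W_k,g)$, it is homogeneous of degree $\frac{10}3$, with partial derivatives
\[
G_1=f(W_k+g)-f(W_k)-f'(W_k)g,\qquad G_2=f(W_k+g)-f(W_k).
\]
Euler's relation and the chain rule give $G_1\Lambda_kW_k+G_2\Lambda_kg=\dv((x-y_k)G)$. Also $\la\Delta g,\Lambda_kW_k\ra=-\la f'(W_k)g,\Lambda_kW_k\ra$, since $L\Lambda W=0$. Hence
\begin{align*}
\la\Delta g+G_2,\Lambda_kW_k+\chi_k\Lambda_kg\ra
&=\la\Delta g,\chi_k\Lambda_kg\ra+\int\big(G_1\Lambda_kW_k+\chi_kG_2\Lambda_kg\big)\\
&=\la\Delta g,\chi_k\Lambda_kg\ra+\int\big((1-\chi_k)G_1\Lambda_kW_k-G\,(x-y_k)\cdot\nabla\chi_k\big).
\end{align*}
The last integrand vanishes on $B(z_k,\rho)$ and is $O((W_k+|g|)^{10/3})$, so its integral is $O(t^{-10})$ by \eqref{tail}. Thus
\begin{equation}\label{termI}
\mathrm I=-m\lambda_k\partial_kU(\lambda)+\la\Delta g,\chi_k\Lambda_kg\ra+O(t^{-4}N).
\end{equation}
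The Pohozaev identity $\Delta g\,\Lambda_kg=\dv\big(\Lambda_kg\,\nabla g-\frac12(x-y_k)|\nabla g|^2\big)$, together with \eqref{chi} and \eqref{hardy}, shows that
\begin{equation}\label{poh}
|\la\Delta g,\chi_k\Lambda_kg\ra|\le\tfrac52\epsilon\|\nabla g\|_{L^2}^2 .
\end{equation}

\emph{Step 3: the kinetic term.} We have $\Lambda_kW_k+\chi_k\Lambda_kg=\chi_k\Lambda_ku+r_k$ with $r_k:=(1-\chi_k)\Lambda_kW_k-\chi_k\Lambda_kV_k$. Therefore
\[
\mathrm{II}=\la\partial_tu,\chi_k\Lambda_k\partial_tu\ra-y_k'\cdot P_k+\la\partial_tu,\partial_tr_k\ra,\qquad P_k:=\int\chi_k\,\partial_tu\,\nabla u .
\]
On $B(z_k,d)$, the functions $V_k$, $\nabla V_k$ are $O(t^{-3})$ and their time derivatives are $O(t^{-4})$. With \eqref{tail} and \eqref{dt}, this gives $|\partial_tr_k|\lesssim t^{-4}\omega$. By \eqref{w}, the third term of $\mathrm{II}$ is $O(t^{-4}N)$.

For the second term, the local conservation of momentum reads
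\[
P_k'=\int\Big(\frac12|\nabla u|^2-\frac12(\partial_tu)^2-F(u)\Big)\nabla\chi_k-\int(\nabla\chi_k\cdot\nabla u)\nabla u .
\]
All the $W_j$ and $\nabla W_j$ are $O(t^{-3})$ on the support of $\nabla\chi_k$, so $|P_k'|\lesssim t^{-6}$ by \eqref{B2}. At time $T$ and on $B(z_k,d)$, we have $\nabla u=\nabla W_k+O(T^{-3})$, and $\partial_tu$ is radial about $z_k$ up to $O(T^{-4})$. By symmetry, $|P_k(T)|\lesssim T^{-4}$. Hence $|P_k|\lesssim t^{-4}$ and $|y_k'\cdot P_k|\lesssim t^{-4}N$.

After an integration by parts, the first term equals $-\int\tilde\chi_k(\partial_tu)^2$, where $\tilde\chi_k:=\chi_k+\frac12(x-y_k)\cdot\nabla\chi_k$. By \eqref{tail} and \eqref{prof}, $\tilde\chi_kw=b_k\phi_k+O(t^{-4}\omega)$. So \eqref{w} and $\la\phi_k,h\ra=0$ give $\la\tilde\chi_kw,w+2h\ra=mb_k^2+O(t^{-4}N)$, and we conclude that
\begin{equation}\label{termII}
\mathrm{II}=-mb_k^2-\int\tilde\chi_kh^2+O(t^{-4}N).
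\end{equation}

\emph{Step 4: proof of \eqref{ref2}.} Define
\[
D_k:=\int\tilde\chi_kh^2-\la\Delta g,\chi_k\Lambda_kg\ra .
\]
Its bounds follow from \eqref{poh} and $-\frac\epsilon2\le\tilde\chi_k\le1+\frac\epsilon2$. By \eqref{ref1}, we have $-\tl_k'\tb_k=b_k^2+O(t^{-4}N)$ and $\lambda_k\partial_kU(\lambda)=\tl_k\partial_kU(\tl)+O(t^{-5}N)$. Adding \eqref{termI} and \eqref{termII} thus gives
\[
m\tl_k\tb_k'=p_k'-m\tl_k'\tb_k=-m\tl_k\partial_kU(\tl)-D_k+O(t^{-4}N).
\]
It remains to divide by $m\tl_k$.
\end{proof}

\subsection{Energy estimates}

\begin{lemma}\label{l:en}
We have $N\lesssim t^{-4}$.
\end{lemma}

\begin{proof}
We first expand the energy. By \eqref{dec}, almost orthogonality and $-\Delta W_k=f(W_k)$,
\begin{align*}
\|\partial_tu\|_{L^2}^2&=m|b|^2+\|h\|_{L^2}^2+O(t^{-8}),\\
\|\nabla u\|_{L^2}^2&=K\|\nabla W\|_{L^2}^2+\sum_k\la f(W_k),V_k+2g\ra+\|\nabla g\|_{L^2}^2 .
\end{align*}
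Let $F_k:=F(W_k)+f(W_k)(V_k+g)+\frac12f'(W_k)g^2$. On $\Omega_k$, Taylor's formula gives
\[
|F(u)-F_k|\lesssim W_k^{\frac43}(V_k+|g|)V_k+(W_k+|g|)^{\frac13}(V_k+|g|)^3 .
\]
The integral of the right-hand side over $\Omega_k$ is $O(t^{-8})$, by \eqref{I3} and $\|V_k+|g|\|_{L^{10/3}(\Omega_k)}\lesssim t^{-3}$. The integral of $|F_k|$ outside $\Omega_k$ is $O(t^{-10})$, by \eqref{tail} and \eqref{int}. Hence $\int F(u)=\sum_k\int F_k+O(t^{-8})$. Since $\frac12\sum_k\la f(W_k),V_k\ra=mU(\lambda)+O(t^{-8})$ by \eqref{I1}, we obtain
\begin{equation}\label{energy}
E(\vec u)-KE(W,0)=m\Big(\frac12|b|^2-U(\lambda)\Big)+\frac12\|h\|_{L^2}^2+\frac12Q(g)+O(t^{-8}).
\end{equation}
The left-hand side is constant. Evaluating at time $T$, with Lemma~\ref{l:data} and $U(c)=2|c|^2$, shows that it is $O(T^{-8})$.

Now let
\[
e:=U(\tl)-\tfrac12|\tb|^2 .
\]
By \eqref{ref1}, $e=U(\lambda)-\frac12|b|^2+O(t^{-4}N)$; in particular $|e(T)|\lesssim T^{-8}$. By \eqref{B3} and \eqref{mod}, $2\nu\lambda_k^{-1}\la Y_k,g\ra=a_k^++a_k^-=O(t^{-4})$. So \eqref{energy} and Lemma~\ref{l:coer} yield
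\begin{equation}\label{Ne}
\mu N^2\le2me+Ct^{-4}N .
\end{equation}
On the other hand, $0<\tb_k/\tl_k\le3/t$ by \eqref{B1}, \eqref{B2} and \eqref{ref1}. Lemma~\ref{l:ref} then gives
\begin{align*}
me'&=m\nabla U(\tl)\cdot(\tl'+\tb)-m\tb\cdot\big(\tb'+\nabla U(\tl)\big)\\
&=\sum_k\frac{\tb_k}{\tl_k}D_k+O(t^{-5}N)\ \geq\ -9K\epsilon\,t^{-1}N^2-Ct^{-5}N .
\end{align*}
Set $A:=\max_{[T_\star,T]}t^4N\ge1$. Integration over $[t,T]$ gives $me(t)\le(\frac98K\epsilon A^2+CA)t^{-8}$. We insert this in \eqref{Ne}, multiply by $t^8$ and take the maximum:
\[
\mu A^2\le\tfrac94K\epsilon A^2+CA\le\tfrac12\mu A^2+CA .
\]
Thus $A\lesssim1$.
\end{proof}

\subsection{Control of the scaling parameters}\label{s:scal}
Let $\xi:=\tl-ct^{-2}$ and $\eta:=\tb-2ct^{-3}$. By Lemma~\ref{l:en}, the right-hand side of \eqref{ref1} is $O(t^{-5})$, and \eqref{ref2} becomes $\tb'+\nabla U(\tl)=O(t^{-6})$. Since $|\xi|\lesssim t^{-3}$ by \eqref{B1}, Taylor's formula at $c$ gives
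\[
\nabla U(\tl)=t^{-4}\nabla U(c+t^2\xi)=6ct^{-4}+t^{-2}H\xi+O(t^{-6}).
\]
Also $|\xi(T)|+|\eta(T)|\lesssim T^{-5}$ by Lemma~\ref{l:data}. So Lemma~\ref{l:ode}\,(ii) applies, and $|\xi|+t|\eta|\lesssim t^{-4}$. Integrating $|y'|\lesssim t^{-4}$ from $y(T)=z$ gives $|y-z|\lesssim t^{-3}$. We have proved that \eqref{final} holds on $[T_\star,T]$, for every $\alpha\in\cB$.

\subsection{Closing the bootstrap argument}\label{s:close}

\begin{proof}[Proof of Proposition~\ref{prop}]
Suppose that $T_\star(\alpha)>T_0$ for all $\alpha\in\cB$. As $T_0$ is large, \eqref{final} shows that the inequalities \eqref{B1} and \eqref{B2} are strict on $[T_\star,T]$. So \eqref{B3} is an equality at $T_\star$, and
\[
\Phi(\alpha):=T_\star^4\,a^-(T_\star)
\]
maps $\cB$ into $\partial\cB$. By \eqref{trans}, $t^4|a^-|$ is less than $1$ on $(T_\star,T]$ and greater than $1$ just before $T_\star$. Since $\vec u$, $\lambda$ and $y$ depend continuously on $\alpha$, so do $T_\star$ and $\Phi$. If $|\alpha|=1$, then $T_\star=T$ and $\Phi(\alpha)=\alpha$. Thus $\Phi$ retracts the ball onto its boundary, contradicting Brouwer's theorem.
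\end{proof}

\subsection{Proof of Theorem~\ref{thm} from Proposition~\ref{prop}}
The existence of $c$ is Lemma~\ref{l:ode}\,(i). For each integer $n>T_0$, let $\vec u_n$ be given by Proposition~\ref{prop} with $T=n$. By scaling,
\begin{equation}\label{lip}
\|W_{\ell,x_1}-W_{\ell',x_2}\|_{\dot H^1}\lesssim\min\big(1,\ |\log(\ell/\ell')|+|x_1-x_2|/\ell\big).
\end{equation}
Hence \eqref{final} implies, for $t\in[T_0,n]$,
\begin{equation}\label{unif}
\Big\|u_n(t)-\sum_kW_{c_kt^{-2},z_k}\Big\|_{\dot H^1}+\|\partial_tu_n(t)\|_{L^2}\le Ct^{-1}.
\end{equation}
On each interval $I=[T_0,T_1]$, the sequence $(\vec u_n)_{n\ge T_1}$ is bounded in $L^\infty(I;\cE)$. By \eqref{near} and Lemma~\ref{l:cauchy}, $(u_n)$ is also bounded in $S(I):=L^{7/3}(I;L^{14/3})$. A diagonal subsequence converges weakly-$*$ in these spaces, for every $T_1$, to a limit $\vec u=(u,\partial_tu)$.

By Rellich's theorem in the six variables $(t,x)$, we have $u_n\to u$ in $L^{7/3}_{\rm loc}$. So $u$ solves \eqref{nlw} in the sense of distributions. Since $f(u)\in L^1(I;L^2)$, the theory of the linear wave equation shows that $\vec u\in C(I;\cE)$ and that Duhamel's formula holds. Thus $\vec u$ is a solution on $[T_0,\infty)$. It satisfies \eqref{unif} for almost every $t$ by lower semicontinuity, and then for every $t$ by continuity.

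Finally, by \eqref{lip}, replacing $c_k(t+T_0)^{-2}$ by $c_kt^{-2}$ changes a bubble by $O(\min(1,T_0/t))$ in $\dot H^1$. The solution $t\mapsto\vec u(t+T_0)$ therefore has the required properties.\qed

\appendix

\section{The flow near a compact set}\label{app}

A solution of \eqref{nlw} is a function $\vec u$, continuous with values in $\cE$, which satisfies Duhamel's formula and has $u\in S(I)=L^{7/3}(I;L^{14/3}(\R^5))$ on compact intervals $I$. We use the standard local theory \cite{GSV,SS,KM}. It rests on the Strichartz estimate, for $t_0\in I$,
\[
\|\vec v\|_{L^\infty(I;\cE)}+\|v\|_{S(I)}\lesssim\|\vec v(t_0)\|_\cE+\|\partial_t^2v-\Delta v\|_{L^1(I;L^2)},
\]
and on the bound $\|f(u)-f(v)\|_{L^1L^2}\lesssim(\|u\|_S+\|v\|_S)^{4/3}\|u-v\|_S$. By contraction, there is an absolute constant $\delta_0>0$ such that, if the free wave with data $\vec u(t_0)$ has $S(I)$ norm at most $\delta_0$, then the solution exists on $I$ and $\|u\|_{S(I)}\le1$. Solutions are unique, depend continuously on their data, conserve the energy and preserve $H^2\times H^1$ regularity (for the last point, see also \cite[Appendix B]{J17}).

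\begin{lemma}\label{l:cauchy}
There is $\delta>0$ such that, for every compact set $\cK\subset\cE$, one can find $\tau>0$ with the following property. If $\dist(\vec u(t_0),\cK)\le\delta$, then the solution exists on $I=[t_0-\tau,t_0+\tau]$ and $\|u\|_{S(I)}\le1$.
\end{lemma}

\begin{proof}
Cover $\cK$ by finitely many balls of radius $\delta$. Choose $\tau$ so that the free waves issued from their centers have $S([-\tau,\tau])$ norm at most $\delta$. Since $\vec u(t_0)$ is within $2\delta$ of one of the centers, the Strichartz estimate bounds the $S(I)$ norm of its free evolution by $C\delta$, with $C$ absolute. Take $\delta=\delta_0/C$.
\end{proof}

\end{document}
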